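\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title[Band edges of Hill operators and Guggenheimer's conjecture]
{Explicit sharp bounds for all band edges of Hill operators and
Guggenheimer's conjecture on the volume product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
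We determine the sharp lower and upper bounds for every Floquet eigenvalue of a
Hill operator, and in particular for both edges of every spectral gap, when the
potential varies in an $L^1$ ball. The bounds are inverses of elementary
functions, and all extremal measures are identified. The lower bound at energy
zero proves Guggenheimer's conjecture: a closed locally convex curve winding $m$
times around the origin has volume product at least
$(2m+1)^2\sin^2\frac{m\pi}{2m+1}$. Equality holds only for linear images of a
regular star polygon. We also prove a rearrangement inequality for every band.
\end{abstract}

\maketitle

\section{Introduction}

Linear equations with periodic coefficients have been studied since the work of
Floquet, Hill and Lyapunov. Accounts of the theory can be found in
\cite{BES,MW}. Let $\T=\R/\Z$, let $q\in L^1(\T)$ be real, and consider Hill's
equation
\begin{equation}\label{hill}
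-\psi''+q(x)\psi=\la\psi
\end{equation}
with the Floquet condition
\begin{equation}\label{bc}
\psi(x+1)=e^{i\theta}\psi(x).
\end{equation}
Problem \eqref{hill}--\eqref{bc} has eigenvalues
$E_1(\theta;q)\le E_2(\theta;q)\le\cdots$. When $\theta$ runs through
\[
I_k:=[(k-1)\pi,k\pi],\qquad k\in\N=\{1,2,\dots\},
\]
the number $E_k(\theta;q)$ runs through the $k$th spectral band
$[\la_{k-1}^+,\la_k^-]$. The band edges
\[
\la_0^+<\la_1^-\le\la_1^+<\la_2^-\le\la_2^+<\cdots
\]
are the periodic and antiperiodic eigenvalues, and $(\la_n^-,\la_n^+)$ is the
$n$th gap.

Our purpose is to find the best bounds for all these quantities in terms of
$\|q\|_1$. Questions of this kind go back to Krein's work on stability zones
\cite{Kr}. Zhang \cite{Z} solved the problem for $\la_0^+$, and Wei, Meng and
Zhang \cite{WMZ} solved it for all Dirichlet eigenvalues; see also the survey
\cite{YZ}. The edges $\la_n^-$ and $\la_n^+$ are the minimum and the maximum of
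the $n$th Dirichlet eigenvalue over the translates of $q$. Hence \cite{WMZ}
gives $\inf\la_n^-$ and $\sup\la_n^+$. In the first band, sharp lower bounds are
equivalent to the magnetic interpolation inequalities of \cite{DELL,ILLZ}.

These results do not give the other two extrema, $\inf\la_n^+$ and
$\sup\la_n^-$, nor the bounds inside the higher bands. To our knowledge these
have remained undetermined. The problem for $\inf\la_n^+$ contains an open
question of convex geometry. Let $C$ be a closed locally convex plane curve
which winds $m$ times around the origin, let $C^*$ be its polar curve, and let
$V$ denote enclosed area, counted with multiplicity. Guggenheimer conjectured
(see \cite{BM}) that
\begin{equation}\label{gug}
V(C)V(C^*)\ge(2m+1)^2\sin^2\frac{m\pi}{2m+1}.
\end{equation}
The right-hand side is the value for the star polygon formed by the longest
diagonals of a regular $(2m+1)$-gon. For $m=1$ this is Mahler's inequality
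\cite{Ma}, whose equality case is due to Meyer \cite{Me}. For $m\ge2$,
B\"or\"oczky and Makai \cite{BM} proved \eqref{gug} for polygons with at most
$4m$ sides and equal central angles. They also found the stationary polygons with
more than $4m$ sides, and proved \eqref{gug} up to a factor of about $0.43$ for
polygons inscribed in the unit circle.

We now formulate the problems to be solved. For $r>0$, $k\in\N$ and
$\theta\in I_k$, put
\begin{equation}\label{prob}
\bL_k(\theta,r):=\inf_{\|q\|_1\le r}E_k(\theta;q),\qquad
\bM_k(\theta,r):=\sup_{\|q\|_1\le r}E_k(\theta;q).
\end{equation}
We use measure potentials and weak$^*$ continuity, as Chu, Guo, Meng and Zhang
\cite{CGMZ} did for the
nodes of Dirichlet eigenfunctions. They cut the interval at a node and rescale
the pieces to problems with explicit solutions. Since the pieces share one
eigenvalue and one budget $r$, a finite-dimensional problem remains. Measure
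potentials and weak$^*$ continuity then lead back to the $L^1$ ball. A Floquet
solution inside a band has no nodes; our reduction rests on an optimality
condition and cuts at the points where the solution's modulus is
largest. For an extremal measure, a conservation law forces the pieces between
these points to be congruent, and only their number remains to be chosen.

Section 2 collects the facts we need on measure differential equations, Floquet
theory and scaling. In Section 3 we carry out the reduction and solve both
problems \eqref{prob} (Theorem \ref{main}). We then prove \eqref{gug} for all
$m$, with its equality case (Theorem \ref{gugthm}). Finally we show that, among
potentials with a given distribution, the $k$th band is lowest for the
arrangement in $k$ equal symmetric wells (Theorem \ref{rearr}).

\section{Preliminary results}

Integrals without limits are taken over one period.

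\subsection{Measure differential equations}
Let $\cB_r$ be the set of real measures on $\T$ of total variation at most $r$,
regarded also as $1$-periodic measures on $\R$. It is compact and metrizable in
the weak$^*$ topology. By mollification, the $L^1$ ball of radius $r$ is dense in
it. Let $H_\theta$ be the space of complex functions $\psi\in H^1_{\rm loc}(\R)$
satisfying \eqref{bc}. For a measure $\mu$, we denote by $E_k(\theta;\mu)$ the
$k$th min-max value of the form
\[
Q_\mu[\psi]=\int|\psi'|^2\,dx+\int|\psi|^2\,d\mu,\qquad\psi\in H_\theta,
\]
relative to $\int|\psi|^2dx$. The eigenfunctions solve
$-\psi''+\mu\psi=\la\psi$ in the sense of distributions. The solutions of this
equation form a two-dimensional space with a real basis. They are locally
Lipschitz, and their derivatives have locally bounded variation \cite{MZ}. For a
solution $\psi$ we always write
\[
f=|\psi|^2,\qquad J=\operatorname{Im}(\overline\psi\psi').
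\]
By the product rule, $J$ is constant and
\begin{equation}\label{ids}
f''=2|\psi'|^2+2f\,(\mu-\la),\qquad
\tfrac14f'^2+J^2=f|\psi'|^2 .
\end{equation}
The first identity holds between measures, and the second almost everywhere.

The next lemma is the Floquet version of the strong continuity proved in
\cite{MZ}.

\begin{lem}\label{cont}
If $\theta_n\to\theta$ and $\mu_n\to\mu$ weak$^*$, then
$E_k(\theta_n;\mu_n)\to E_k(\theta;\mu)$. Consequently $\bL_k(\theta,r)$ and
$\bM_k(\theta,r)$ are the minimum and the maximum of $E_k(\theta;\cdot)$ on
$\cB_r$, and they are continuous in $\theta$.
\end{lem}

\begin{proof}
The substitutions $\psi=e^{i\theta_nx}u$ and $\psi=e^{i\theta x}u$ move all the
forms to $H^1(\T)$. Since $H^1(\T)$ embeds compactly in $C(\T)$, we have
$\mu_n\to\mu$ in $H^{-1}(\T)$. Also $\||u|^2\|_{H^1}\le C\|u\|_{H^1}^2$. Thus the
forms differ by $o(1)\|u\|^2_{H^1}$, uniformly in $u$. The inequality
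$\|u\|_\infty^2\le\ep\|u'\|_2^2+C_\ep\|u\|_2^2$ shows that the limit form, plus a
multiple of $\|u\|_2^2$, is equivalent to $\|u\|_{H^1}^2$. The min-max principle
gives the convergence. The rest follows from compactness and density.
\end{proof}

We use two standard perturbation formulas.

\begin{lem}[{\cite[Chapters II and VII]{Ka}}]\label{pert}
Let $\la$ be an eigenvalue of $Q_\mu$ on $H_\theta$, with eigenspace $X$.
\begin{itemize}
\item[(i)] Let $\mathfrak a_t$ and $\mathfrak b_t>0$ be bounded Hermitian forms
on $H_\theta$, analytic in $t$, with $\mathfrak a_0=Q_\mu$ and
$\mathfrak b_0=\|\cdot\|_2^2$. The eigenvalues of $\mathfrak a_t$ relative to
$\mathfrak b_t$ near $\la$ are $\la+t\beta+o(t)$, where $\beta$ runs through the
eigenvalues of the form $\frac{d}{dt}(\mathfrak a_t-\la\mathfrak b_t)|_{t=0}$ on
$X$.
\item[(ii)] Let $X$ be spanned by $\psi$, with $\|\psi\|_2=1$. For small real
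$U\in L^\infty(\T)$, the eigenvalue of $Q_{\mu+U}$ near $\la$ is
\[
\la+\int U|\psi|^2dx-\langle\mathcal R(U\psi),U\psi\rangle+O(\|U\|_\infty^3).
\]
Here $\mathcal R$ is the inverse of $-d^2/dx^2+\mu-\la$ on $X^\perp$, extended by
zero on $X$.
\end{itemize}
\end{lem}

\subsection{Known results on Floquet eigenvalues}

\begin{lem}[{\cite[Chapters 1 and 2]{BES}}]\label{floq}
Let $q\in L^1(\T)$. The function $E_k(\cdot\,;q)$ is even and $2\pi$-periodic,
and it maps $I_k$ increasingly onto $[\la_{k-1}^+,\la_k^-]$. For
$\theta\notin\pi\Z$ all eigenvalues are simple. If $\theta\in I_k$ and
$\la=E_k(\theta;q)$, then every nontrivial real solution of \eqref{hill} has
$\theta N/\pi+o(N)$ zeros in $[0,N]$ as $N\to\infty$.
\end{lem}

Let $\psi$ be an eigenfunction of \eqref{hill}--\eqref{bc}. If $J\ne0$, then
$f>0$ and $\psi=\sqrt f e^{i\varphi}$ with $\varphi'=J/f$. In this case we call
$|J|\int f^{-1}dx$ the \emph{total phase} of $\psi$. If $J=0$, then $\psi$ is a
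multiple of a real solution and $\theta\in\pi\Z$. The total phase is then defined
as $\pi$ times the number of zeros of $f$ on $\T$.

\begin{lem}\label{phase}
Let $q\in L^1(\T)$ and $\theta\in I_k$. Every eigenfunction for $E_k(\theta;q)$
has total phase $\theta$. If $\theta$ is interior to $I_k$, such an eigenfunction
has $J>0$, and conversely an eigenfunction in $H_\theta$ of total phase $\theta$
belongs to $E_k(\theta;q)$.
\end{lem}

\begin{proof}
For the first statement, count the zeros of $\sqrt f\cos\varphi$, or of $\psi$
when $J=0$, and use Lemma \ref{floq}. Let $\theta$ be interior. Then $J\neq0$,
and $\varphi(1)-\varphi(0)=\theta\operatorname{sgn}J$ is congruent to $\theta$
modulo $2\pi$. Hence $J>0$. Finally, $H_\theta$ or its complex conjugate equals
$H_{\theta'}$ for some $\theta'\in I_l$. So an eigenfunction for $E_l(\theta;q)$
has total phase in $I_l$, and this can equal $\theta$ only if $l=k$.
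\end{proof}

\subsection{Scaling equalities for Floquet eigenvalues}

\begin{lem}\label{scale}
Let $\theta\in I_k$, $j\in\N$ and $l=\lceil k/j\rceil$. For $q\in L^1(\T)$,
\begin{equation}\label{sc1}
E_k\big(\theta;j^2q(j\,\cdot)\big)=j^2E_l(\theta/j;q).
\end{equation}
If $j\ge k$ and the measure $\mu$ is $1/j$-periodic, then
\begin{equation}\label{sc2}
E_k(\theta;\mu)=\min\big\{Q_\mu[\psi]:\ \psi\in H_\theta,\ \|\psi\|_2=1,\
\psi(x+1/j)=e^{i\theta/j}\psi(x)\big\}.
\end{equation}
\end{lem}

\begin{proof}
If $\theta$ is interior to $I_k$, then $\theta/j$ is interior to $I_l$. Let
$\psi$ be an eigenfunction for $E_l(\theta/j;q)$. Then $\psi(j\,\cdot)\in
H_\theta$ is an eigenfunction for the potential $j^2q(j\,\cdot)$, and its total
phase is $\theta$. Lemma \ref{phase} gives \eqref{sc1}. By Lemma \ref{cont},
\eqref{sc1} extends to the endpoints of $I_k$ and to measures. For $j\ge k$ we
have $l=1$, and \eqref{sc2} is the rescaled Rayleigh principle.
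\end{proof}

\section{Main results}

\subsection{Reduction to a finite-dimensional problem}
Fix $r>0$, $k\in\N$ and $\theta\in I_k$. In this subsection $\mu$ is a maximizer
of $\sigma E_k(\theta;\cdot)$ on $\cB_r$, where $\sigma=-1$ for the minimization
problem and $\sigma=1$ for the maximization problem. We put
$\la=E_k(\theta;\mu)$.

The first step is to vary the measure and the coordinate at the same time. The
eigenvalue may be double. We treat this case by the separation argument familiar
from extremal metrics and potentials \cite{EM,Na}.

\begin{lem}\label{opt}
There are an eigenfunction $\psi$ for $\la$ with $\max f=1$ and a constant $h$
such that
\begin{equation}\label{cons}
|\psi'|^2+\la f=h\quad\text{a.e.},
\end{equation}
and such that $\sigma\mu$ is a positive measure of mass $r$ carried by
$K:=\{x\in\T:f(x)=1\}$.
\end{lem}

\begin{proof}
Let $\nu\in\cB_r$, and let $\eta\in C(\T)$ be real with mean zero. For small
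$t\ge0$, the map $\Phi_t(x)=x+t\int_0^x\eta$ is a diffeomorphism of $\T$. The
image $\mu_t$ of $\mu+t(\nu-\mu)$ under $\Phi_t$ lies in $\cB_r$. After
composition with $\Phi_t$, the Rayleigh quotient of $\mu_t$ becomes
\[
\frac{\int(1+t\eta)^{-1}|\psi'|^2dx+\int|\psi|^2\,d(\mu+t(\nu-\mu))}
{\int(1+t\eta)|\psi|^2dx},\qquad\psi\in H_\theta.
\]
By Lemma \ref{pert}(i) and the extremality of $\mu$, none of the forms
\[
B_{\nu,\eta}[\psi]=\sigma\int|\psi|^2d(\nu-\mu)
-\sigma\int\eta\,(|\psi'|^2+\la|\psi|^2)\,dx
\]
is positive definite on the eigenspace $X$.

We claim that a single $\psi\in X\setminus\{0\}$ satisfies
$B_{\nu,\eta}[\psi]\le0$ for all $\nu$ and $\eta$. This is clear if $\dim X=1$.
Otherwise $X$ is the whole solution space and has a real basis. In this basis the
forms $B_{\nu,\eta}$ make up a convex set of real symmetric matrices, disjoint
from the open cone of positive definite matrices. Separating the two sets, we get
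a matrix $A\ge0$, $A\ne0$, with $\operatorname{tr}(AB_{\nu,\eta})\le0$ for all
$\nu,\eta$. Diagonalizing $A$ gives real $u,v\in X$, not both zero, with
$B_{\nu,\eta}[u]+B_{\nu,\eta}[v]\le0$. Then $\psi=u+iv$ proves the claim.

Normalize $\psi$ by $\max f=1$. Taking $\nu=\mu$ and both signs of $\eta$ gives
\eqref{cons}. Taking $\eta=0$ and $\nu=\sigma r\delta_x$ with $x\in K$ gives
$\sigma\int f\,d\mu\ge r$. Since $0\le f\le1$ and $\mu\in\cB_r$, the assertion on
$\mu$ follows.
\end{proof}

We now cut the circle along $K$. Such contact sets appear in \cite{H} for the
lowest eigenvalue, and an equation like \eqref{feq} below is used in \cite{MTXZ}
for the sum of two Dirichlet eigenvalues. For $j\in\N$ define the Dirac comb
\[
\gamma_{j,r}=-\frac rj\sum_{l=0}^{j-1}\delta_{l/j}.
\]
For an integer $j\ge0$ and $\om>j\pi$, a \emph{$(j,\om)$-barrier} is a potential
which vanishes on $j$ disjoint open arcs of $\T$, each of length $\pi/\om$, and
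equals $r/(1-j\pi/\om)$ elsewhere. For $0\le j\le\theta/\pi$ put
\begin{equation}\label{Y}
\bY_{j,\theta}(\om)=\om\Big(\om-j\pi-\frac{(\theta-j\pi)^2}{\om-j\pi}\Big)
=\om(\om-\theta)\Big(2-\frac{\om-\theta}{\om-j\pi}\Big),\qquad\om>\theta .
\end{equation}

\begin{lem}\label{cut}
The extremal measure $\mu$ has the following form.
\begin{itemize}
\item[(i)] If $\sigma=-1$, then either $\mu$ is the constant $-r$, or $\mu$ is a
translate of some $\gamma_{j,r}$ and $\la<j^2\pi^2$.
\item[(ii)] If $\sigma=1$, then $\la=\om^2$ with $\om>\theta$, and $\mu$ is a
$(j,\om)$-barrier with $0\le j\le\theta/\pi$ and $\bY_{j,\theta}(\om)=r$.
\end{itemize}
\end{lem}

\begin{proof}
Take $\psi$ from Lemma \ref{opt}. Since $f\mu=\mu$, the identities \eqref{ids}
become
\begin{equation}\label{feq}
f''=2h-4\la f+2\mu,\qquad\tfrac14f'^2+J^2=f(h-\la f).
\end{equation}
The function $f'$ has one-sided limits everywhere. By the second identity, at
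every $x\in K$ they have the same modulus $c:=2\sqrt{h-\la-J^2}$. Since $f$ is
maximal at $x$, the first identity gives
\begin{equation}\label{kink}
f'(x-)=c,\qquad f'(x+)=-c,\qquad\mu(\{x\})=-c\qquad\text{for all }x\in K.
\end{equation}
Let $F$ solve $F''=2h-4\la F$ with $F(0)=1$ and $F'(0)=-c$. On every component
$(a,b)$ of $\T\setminus K$ we have $f(x)=F(x-a)$, and $b-a$ is the first positive
time at which $F=1$. Thus all components have the same length.

\emph{Case $c>0$.} By \eqref{kink}, $\sigma=-1$ and $K$ consists of finitely many
points, say $j$, all of the same mass. They are equally spaced, so $\mu$ is a
translate of $\gamma_{j,r}$. If $\la\le0$, then $\la<j^2\pi^2$ trivially. If
$\la=\om^2$ with $\om>0$, then $F$ is $\pi/\om$-periodic. Thus $F(\pi/\om)=1$ and
$F'(\pi/\om)<0$, so $F>1$ just before $\pi/\om$. Hence $1/j<\pi/\om$, that is,
$\la<j^2\pi^2$.

\emph{Case $c=0$.} Now $\mu$ has no atoms and $h=\la+J^2$. If $K=\T$, then
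\eqref{feq} shows that $\mu$ is constant. Hence $\mu=\sigma r$ and
$\la=\theta^2+\sigma r$, which agrees with (i), or with (ii) for $j=0$.

Suppose that $K\ne\T$. Then $F<1$ just after $0$, while $F''(0)=2(J^2-\la)$.
Since $\la=J^2$ would give $F\equiv1$, we have $\la>J^2$. With $\om=\sqrt\la$,
\[
F(x)=\cos^2\om x+\frac{J^2}{\om^2}\sin^2\om x .
\]
So $\T\setminus K$ consists of $j\ge1$ arcs of length $\pi/\om$, and $K$ is a
finite union of closed arcs and points. In the interior of $K$, \eqref{feq} gives
$\mu=\om^2-J^2>0$. Therefore $\sigma=1$, $\mu$ is a $(j,\om)$-barrier, and
\[
r=\ell(\om^2-J^2),\qquad\ell:=1-j\pi/\om>0 .
\]
Each of the $j$ arcs contributes $\pi$ to the total phase. Indeed,
$|J|\int_0^{\pi/\om}F^{-1}dx=\pi$ if $J\ne0$, and $F$ has exactly one zero on the
arc if $J=0$. As $\mu$ is a bounded function, Lemma \ref{phase} applies and gives
$\theta=j\pi+|J|\ell$. Hence $j\le\theta/\pi$ and $\theta<j\pi+\om\ell=\om$.
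Eliminating $J$ gives $r=\bY_{j,\theta}(\om)$.
\end{proof}

\subsection{Solutions of the optimization problems \eqref{prob}}
It remains to choose the integer $j$. For $\phi\in[0,\pi]$ and $\la<\phi^2$,
define
\begin{equation}\label{Z}
\bZ_\phi(\la)=\Big(\sum_{n\in\Z}\frac1{(\phi+2\pi n)^2-\la}\Big)^{-1}
=\frac{2\sqrt\la\,(\cos\sqrt\la-\cos\phi)}{\sin\sqrt\la}.
\end{equation}
The second expression comes from the partial fraction expansion of the cotangent.
It is read with hyperbolic functions for $\la<0$, and
$\bZ_\phi(0)=4\sin^2(\phi/2)$ for $\phi>0$. The series shows that $\bZ_\phi$ is a
decreasing bijection from $(-\infty,\phi^2)$ onto $(0,\infty)$.

\begin{lem}\label{comb}
Let $\theta\in I_k$. If $j<k$, then $E_k(\theta;\gamma_{j,r})\ge j^2\pi^2$. If
$j\ge k$, then
\[
E_k(\theta;\gamma_{j,r})=\Lambda_j:=j^2\,\bZ_{\theta/j}^{-1}(r/j^2).
\]
Moreover, $\Lambda_k<\Lambda_{k+1}<\cdots<\theta^2-r$.
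\end{lem}

\begin{proof}
The functions which vanish at the $j$ atoms form a subspace of codimension $j$ in
$H_\theta$. On it, $Q_{\gamma_{j,r}}[\psi]=\|\psi'\|_2^2\ge
j^2\pi^2\|\psi\|_2^2$. Thus $E_{j+1}(\theta;\gamma_{j,r})\ge j^2\pi^2$, which
proves the first statement.

Let $j\ge k$. By \eqref{Z}, $\Lambda_j$ is the unique root $\la<\theta^2$ of
\begin{equation}\label{sec}
\sum_{n\in\Z}\frac1{(\theta+2\pi jn)^2-\la}=\frac1r .
\end{equation}
The functions admitted in \eqref{sc2} have the form
$\psi=\sum_nc_ne^{i(\theta+2\pi jn)x}$, and
\[
Q_{\gamma_{j,r}}[\psi]-\Lambda_j\|\psi\|_2^2
=\sum_n\big((\theta+2\pi jn)^2-\Lambda_j\big)|c_n|^2-r\Big|\sum_nc_n\Big|^2 .
\]
By \eqref{sec} and the Cauchy--Schwarz inequality this is nonnegative. It
vanishes for $c_n=((\theta+2\pi jn)^2-\Lambda_j)^{-1}$. Hence
$E_k(\theta;\gamma_{j,r})=\Lambda_j$.

All terms in \eqref{sec} are positive and increase with $\la$. Those with $n\ne0$
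decrease strictly with $j\ge k$. So $\Lambda_j$ increases strictly with $j$.
Keeping only the term $n=0$ gives $\Lambda_j<\theta^2-r$.
\end{proof}

The first expression in \eqref{Y} shows that $\bY_{j,\theta}$ is an increasing
bijection from $(\theta,\infty)$ onto $(0,\infty)$. The second shows that it
decreases strictly with $j$. Therefore
\begin{equation}\label{omj}
\om_j:=\bY_{j,\theta}^{-1}(r)\quad\text{increases strictly with }j,
\qquad0\le j\le\theta/\pi .
\end{equation}

\begin{lem}\label{barrier}
Let $\theta\in I_k$. Every $(k-1,\om_{k-1})$-barrier $q$ satisfies
$E_k(\theta;q)=\om_{k-1}^2$.
\end{lem}

\begin{proof}
First let $\theta$ be interior to $I_k$. Put $j=k-1$, $\om=\om_j$,
$\ell=1-j\pi/\om$ and $J=(\theta-j\pi)/\ell>0$. The height of the barrier is then
$r/\ell=\om^2-J^2$. Solve \eqref{hill} with $\la=\om^2$, starting outside the $j$
arcs with $(\psi,\psi')=(1,iJ)$. Outside the arcs, the relation $\psi'=iJ\psi$
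persists and the phase grows at rate $J$. Across each arc, $(\psi,\psi')$ is
multiplied by $-1$ and the phase grows by $\pi$. Hence $\psi\in H_\theta$, with
total phase $J\ell+j\pi=\theta$. Lemma \ref{phase} gives $\om^2=E_k(\theta;q)$.

The number $\om_{k-1}$ is continuous in $\theta\in I_k$, and $\ell>0$ also at the
endpoints. So a barrier for an endpoint is an $L^1$ limit of barriers for
interior values of $\theta$, and Lemma \ref{cont} applies.
\end{proof}

\begin{thm}\label{main}
Let $r>0$, $k\in\N$ and $\theta\in I_k$. Let $\bY$ and $\bZ$ be given by
\eqref{Y} and \eqref{Z}.
\begin{itemize}
\item[(i)] We have
\[
\bL_k(\theta,r)=k^2\,\bZ_{\theta/k}^{-1}(r/k^2).
\]
The minimizers in $\cB_r$ are exactly the translates of $\gamma_{k,r}$.
\item[(ii)] We have
\[
\bM_k(\theta,r)=\om^2,\qquad\om=\bY_{k-1,\theta}^{-1}(r).
\]
The maximizers in $\cB_r$ are exactly the $(k-1,\om)$-barriers.
\end{itemize}
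\end{thm}

\begin{proof}
Extremal measures exist by Lemma \ref{cont}.

(i) By Lemma \ref{cut}(i) and the first statement of Lemma \ref{comb}, a
minimizer is either the constant $-r$ or a translate of $\gamma_{j,r}$ with
$j\ge k$. The corresponding eigenvalues are $\theta^2-r$ and $\Lambda_j$. Among
these, $\Lambda_k$ is strictly the smallest.

(ii) Lemma \ref{barrier} gives $\bM_k(\theta,r)\ge\om_{k-1}^2$. If $\theta<k\pi$,
then $j\le k-1$ in Lemma \ref{cut}(ii), and \eqref{omj} gives equality. By
continuity, equality also holds at $\theta=k\pi$. For every $\theta\in I_k$,
\eqref{omj} now forces $j=k-1$ for each maximizer. The converse is Lemma
\ref{barrier}.
\end{proof}

Since $\la_n^+=E_{n+1}(n\pi;\cdot)$ and $\la_n^-=E_n(n\pi;\cdot)$, we obtain the
two missing extrema of the band edges.

\begin{cor}\label{edges}
For $n\in\N$ and $r>0$,
\[
\inf_{\|q\|_1\le r}\la_n^+(q)
=(n+1)^2\,\bZ_{n\pi/(n+1)}^{-1}\Big(\frac r{(n+1)^2}\Big),\qquad
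\max_{\|q\|_1\le r}\la_n^-(q)=\om^2,
\]
where $\om$ is the unique root in $(n\pi,\infty)$ of
\[
\om\,(\om-n\pi)\big(\om-(n-2)\pi\big)=r\big(\om-(n-1)\pi\big).
\]
\end{cor}

At the opposite endpoints, Theorem \ref{main} returns the values known from
\cite{WMZ}, namely $\inf\la_n^-=n^2\bZ_\pi^{-1}(r/n^2)$ and
$\sup\la_n^+=\frac14\big(n\pi+\sqrt{n^2\pi^2+4r}\big)^2$.

\subsection{Solution of Guggenheimer's problem}
A closed locally convex curve winding $m$ times around the origin has the polar
form
\[
C:\ \alpha\mapsto e^{i\alpha}/g(\alpha),
\]
where $g$ is positive, continuous and $2m\pi$-periodic. Local convexity means
that every sufficiently short arc lies on the boundary of a convex body with the
origin in its interior. Equivalently, $\ddot g+g$ is a nonnegative measure, where
dots denote derivatives in $\alpha$. In particular, $g$ is Lipschitz. The polar
curve $C^*$ consists of the poles of the local supporting lines of $C$, and its
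support function is $g$. The areas swept by the radius vectors are therefore
\begin{equation}\label{areas}
V(C)=\frac12\int_0^{2m\pi}g^{-2}\,d\alpha,\qquad
V(C^*)=\frac12\int_0^{2m\pi}(g^2-\dot g^2)\,d\alpha .
\end{equation}
When it is parametrized by area, $C$ solves a Hill equation. This correspondence
is classical; see \cite{G}. We apply it with an arbitrary period.

\begin{lem}\label{geo}
Let $\theta>0$ and $k=\lfloor\theta/\pi\rfloor+1$. Let $g$ be positive,
continuous and $\theta$-periodic, with $\ddot g+g\ge0$. Then
\begin{equation}\label{gen}
\int_0^\theta g^{-2}\,d\alpha\int_0^\theta(g^2-\dot g^2)\,d\alpha
\ge4k^2\sin^2\frac\theta{2k}.
\end{equation}
Equality holds when the curve $e^{i\alpha}/g(\alpha)$ is the polygonal line with
vertices $e^{il\theta/k}$, $l\in\Z$. Every curve giving equality is a nonsingular
linear image of this line.
\end{lem}

\begin{proof}
Put $S=\int_0^\theta g^{-2}d\alpha$, and introduce the variable
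$x=S^{-1}\int_0^\alpha g^{-2}$. It increases by $1$ when $\alpha$ increases by
$\theta$. Let $-\mu$ be the image of the positive measure $Sg(\ddot g+g)$ under
$\alpha\mapsto x$. Its mass $r$ on $\T$ is positive, since $\ddot g+g$ has mass
$\int g>0$. Integration by parts shows that $r$ is the left-hand side of
\eqref{gen}.

Let $u$ be smooth with $u(\alpha+\theta)=e^{i\theta}u(\alpha)$. As a function of
$x$, the quotient $u/g$ lies in $H_\theta$, and $(u/g)'=S(\dot ug-u\dot g)$.
Integrating by parts in the term with $\ddot g$, we find
\begin{align*}
Q_\mu[u/g]&=S\int_0^\theta\Big(\Big|\dot u-\frac{\dot g}g\,u\Big|^2
+\dot g\,\frac{d}{d\alpha}\frac{|u|^2}g-|u|^2\Big)d\alpha\\
&=S\int_0^\theta\big(|\dot u|^2-|u|^2\big)\,d\alpha .
\end{align*}
The $k$ functions $e^{i(1-2\pi n/\theta)\alpha}$, $0\le n\le k-1$, are admissible
and orthogonal, and their frequencies have modulus at most $1$. So the last
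integral is nonpositive on their span. As $\theta\in I_k$, the min-max principle
and Theorem \ref{main}(i) give
\begin{equation}\label{chain}
k^2\,\bZ_{\theta/k}^{-1}(r/k^2)\le E_k(\theta;\mu)\le0 .
\end{equation}
Hence $r\ge k^2\bZ_{\theta/k}(0)$, which is \eqref{gen}.

Suppose that equality holds. Then all terms in \eqref{chain} vanish, so $\mu$ is
a minimizer in $\cB_r$. After a translation, $\mu=\gamma_{k,r}$. The function
$\psi=e^{i\alpha}/g$ satisfies $\psi'=S(ig-\dot g)e^{i\alpha}$. Thus
$\psi''=\mu\psi$ and $J=S$. It follows that $\psi$ is affine between the points
$l/k$, and that the vertices $P_l=\psi(l/k)$ satisfy
\[
P_{l+1}+P_{l-1}=(2-r/k^2)P_l=2\cos(\theta/k)\,P_l,\qquad
\det(P_0,P_1)=S/k>0 .
\]
The points $e^{il\theta/k}$ satisfy the same recurrence, and $0<\theta/k<\pi$.
The real linear map sending $1,e^{i\theta/k}$ to $P_0,P_1$ therefore sends
$e^{il\theta/k}$ to $P_l$ for all $l$.

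Finally, put $\beta=\theta/(2k)$. On each side of the regular polygonal line we
have, up to a rotation, $g=\cos\alpha/\cos\beta$ for $|\alpha|\le\beta$. The two
integrals in \eqref{gen} equal $k\sin2\beta$ and $2k\tan\beta$, and their product
is $4k^2\sin^2\beta$.
\end{proof}

\begin{thm}\label{gugthm}
Let $m\in\N$, and let $C$ be a closed locally convex curve winding $m$ times
around the origin. Then
\[
V(C)V(C^*)\ge(2m+1)^2\sin^2\frac{m\pi}{2m+1}.
\]
Equality holds if and only if $C$ is a nonsingular linear image of the star
polygon with successive vertices $e^{2\pi ilm/(2m+1)}$, $l=0,1,\dots,2m$.
\end{thm}

\begin{proof}
Apply Lemma \ref{geo} with $\theta=2m\pi$ and $k=2m+1$, and use \eqref{areas}.
All linear images of the star polygon give equality, because the volume product
is invariant under nonsingular linear maps.
\end{proof}

\begin{rem}
If $m$ is odd and $g$ is $m\pi$-periodic, then $C$ is centrally symmetric. Lemma
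\ref{geo} with $\theta=m\pi$ gives the sharp bound
$V(C)V(C^*)\ge4(m+1)^2\sin^2\frac{m\pi}{2m+2}$ for such curves. For $m=1$ this is
Mahler's constant $8$.
\end{rem}

\subsection{Potentials with a given distribution}
The occurrence of $k$ wells for the minimum and $k-1$ wells for the maximum is
not special to $L^1$ balls. For $q\in L^1(\T)$ and $j\in\N$, let $q^{*j}$ be the
even $1/j$-periodic function which is nondecreasing on $[0,1/(2j)]$ and
equimeasurable with $q$. Let $q^{*0}$ be the constant $\int q$. Schwarz \cite{S}
used rearrangements of this type for the frequencies of a string with fixed ends.
For related work on the lowest eigenvalue of periodic problems, see
\cite{DELL,Nd}.

We write $q\prec q_0$ if $\int\Psi(q)\le\int\Psi(q_0)$ for all convex Lipschitz
functions $\Psi$. This implies $\int q=\int q_0$ and $\|q\|_p\le\|q_0\|_p$ for
$1\le p\le\infty$. Fix $q_0\in L^1(\T)$ and put
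\[
\cK=\{q\in L^2(\T):q\prec q_0\}.
\]
This set is convex, closed in $L^2$ and invariant under rearrangements. By
Jensen's inequality, it contains the mollifications of $q_0$.

\begin{lem}\label{pen}
Let $\theta$ be interior to $I_k$, and let $\ep>0$ and $\sigma=\pm1$. The
functional $\sigma E_k(\theta;q)-\frac\ep2\|q\|_2^2$ has a maximizer $q$ on
$\cK$. Let $\psi$ be a corresponding eigenfunction with $\|\psi\|_2=1$. Then
$q=G(f)$, where $\sigma G$ is nondecreasing. If $q$ is not constant, then, after
a translation, $f$ is even, $1/j$-periodic and decreasing on $[0,1/(2j)]$. Here
$j=k$ for $\sigma=-1$, and $j=k-1\ge1$ for $\sigma=1$.
\end{lem}

\begin{proof}
Since $E_k$ is bounded on $\cK$, a maximizing sequence is bounded in $L^2$.
Existence follows from weak compactness and Lemma \ref{cont}. Put
$\la=E_k(\theta;q)$. This eigenvalue is simple, and $J>0$.

\emph{Step 1: the optimality condition.} By Lemma \ref{pert}(i),
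$\int(\sigma f-\ep q)(\tilde q-q)\,dx\le0$ for all $\tilde q\in\cK$. Let $x,y$ be
Lebesgue points of $q$ in the $L^2$ sense. Form $\tilde q$ by exchanging the
restrictions of $q$ to two short intervals of equal length centred at $x$ and
$y$. Shrinking the intervals gives
\[
\ep\big(q(x)-q(y)\big)^2\le\sigma\big(f(x)-f(y)\big)\big(q(x)-q(y)\big).
\]
Hence $q=G(f)$ a.e., where $G$ is Lipschitz and $\sigma G$ is nondecreasing.

\emph{Step 2: cutting into congruent pieces.} Now $\psi\in C^2$ and
$(|\psi'|^2)'=(G(f)-\la)f'$. Thus $|\psi'|^2=\Pi(f)$ for a primitive $\Pi$ of
$G-\la$, and \eqref{ids} becomes
\[
f''=2\Pi(f)+2\big(G(f)-\la\big)f .
\]
The right-hand side is locally Lipschitz in $f$. Assume from now on that $q$, and
hence $f$, is not constant. By uniqueness for the initial value problem, the
critical points of $f$ are nondegenerate and $f$ is even about each of them. So,
after a translation, there is $j\in\N$ such that $f$ is even and $1/j$-periodic,
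with $f'<0$ on $(0,1/(2j))$.

\emph{Step 3: a first restriction on $j$.} We use the phase
$t=\varphi(x)=J\int_0^xf^{-1}$ as a new variable. By Lemma \ref{phase}, $\varphi$
maps $\T$ onto $\R/\theta\Z$. It is odd, and
$\varphi(x+1/j)=\varphi(x)+\theta/j$. Primes still denote derivatives in $x$. Put
$z=f'/f$. From \eqref{ids},
\[
z'=2(q-\la)+\frac{2J^2}{f^2}-\frac{z^2}2,\qquad\text{and hence}\qquad
(fz')'=f'\Big(2fG'(f)-\frac{4J^2}{f^2}\Big)\quad\text{a.e.}
\]
Since $d/dt=(f/J)\,d/dx$, this reads
\begin{equation}\label{zeq}
-z_{tt}-4z+bz=0,\qquad b:=2f^3G'(f)/J^2 .
\end{equation}
The function $b$ is defined a.e., because $f$ has finitely many critical points.
It is bounded and even, $\sigma b\ge0$, and $b\not\equiv0$.

For $s\in[0,1]$, let $\tau_1(s)<\tau_2(s)<\cdots$ be the Dirichlet eigenvalues of
$-d^2/dt^2-4+sb$ on $(0,\theta/2)$. Each $\sigma\tau_n(s)$ increases strictly
with $s$, and
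\[
\tau_n(0)=4(n^2\pi^2/\theta^2-1).
\]
The function $z$ vanishes at both ends of $(0,\theta/2)$ and has $j-1$ zeros
inside. By \eqref{zeq}, $\tau_j(1)=0$, and so $\sigma\tau_j(0)<0$. This means
that $j\ge k$ if $\sigma=-1$, and $j\le k-1$ if $\sigma=1$.

\emph{Step 4: the case $\sigma=-1$.} Suppose that $j>k$. Put $\beta=k/j<1$ and
$\rho=\sqrt f$, and define
\[
\tilde q(x)=q(\beta x),\qquad
\tilde\psi(x)=\rho(\beta x)\,e^{i\varphi(\beta x)/\beta}.
\]
Then $\tilde q$ is $1/k$-periodic and equimeasurable with $q$. Also
$\|\tilde\psi\|_2=1$ and $\tilde\psi(x+1/k)=e^{i\theta/k}\tilde\psi(x)$. By
\eqref{sc2},
\[
E_k(\theta;\tilde q)\le\int\big(\beta^2\rho'^2+\rho^2\varphi'^2+q\rho^2\big)dx
=\la-(1-\beta^2)\int\rho'^2dx<\la .
\]
This contradicts the choice of $q$.

\emph{Step 5: the case $\sigma=1$.} Suppose that $j\le k-2$. Then
$\tau_{j+1}(0)<0<\tau_{j+1}(1)$, so $\tau_{j+1}(s)=0$ for some $s\in(0,1)$. The
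operator $A=-d^2/dt^2-4$ on $\R/\theta\Z$ is invertible, since
$\theta\notin\pi\Z$. Consider the bounded form
\[
W[y]=\int\big(by^2+by\,A^{-1}(by)\big)\,dt
\]
on real $L^2$ functions. The odd extension $y_0$ of the eigenfunction for
$\tau_{j+1}(s)$ satisfies $Ay_0=-sby_0$. Therefore
$W[y_0]=(1-1/s)\int by_0^2\,dt<0$. The function $z$ is odd and has finitely many
zeros. So the products $vz$, with $v$ a smooth even function of $x\in\T$, are
dense among odd $L^2$ functions. Fix such a product $y=vz$ with $W[y]<0$.

For small $\delta$, define $q_\delta$ by $q_\delta(x+\delta v(x))=q(x)$. Since
$q$ is even and $v'$ is odd, we have
$\int\Psi(q_\delta)=\int\Psi(q)(1+\delta v')=\int\Psi(q)$ for every continuous
$\Psi$. Thus $q_\delta$ is equimeasurable with $q$. A change of variables and an
integration by parts give
\[
\int(q_\delta-q)f\,dx
=-\int q'(x)\Big(\int_x^{x+\delta v(x)}f\Big)dx
=-\frac{\delta^2}2\int q'f'v^2\,dx+O(\delta^3).
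\]
The term of order $\delta$ vanishes because $q'fv$ is odd. In the variable $t$,
\begin{equation}\label{first}
\int(q_\delta-q)f\,dx=-\frac{J\delta^2}4\int by^2\,dt+O(\delta^3).
\end{equation}

Since $q$ is Lipschitz, $\|q_\delta-q\|_\infty=O(\delta)$. By dominated
convergence, $(q_\delta-q)/\delta$ tends in $L^2$ to
\[
\eta=-vq'=J^2f^{-2}\zeta,\qquad\zeta:=-by/2 .
\]
The function $\zeta$ is odd, so $\eta\psi\perp\psi$ and
$\zeta=\sum_{n\ne0}\zeta_ne^{i\xi_nt}$ with $\xi_n=2\pi n/\theta$. For a
$\theta$-periodic function $\chi(t)$, direct differentiation gives
\[
\Big(-\frac{d^2}{dx^2}+q-\la\Big)(\psi\chi)
=J^2f^{-2}\,\psi\,(-\chi_{tt}-2i\chi_t).
\]
The right-hand side equals $\eta\psi$ for
$\chi=\sum_{n\ne0}\zeta_n(\xi_n^2+2\xi_n)^{-1}e^{i\xi_nt}$. Using
$|\zeta_{-n}|=|\zeta_n|$, we obtain
\begin{equation}\label{second}
\langle\mathcal R(\eta\psi),\eta\psi\rangle=J\int\zeta\chi\,dt
=J\theta\sum_{n\ne0}\frac{|\zeta_n|^2}{\xi_n^2-4}
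=\frac J4\int by\,A^{-1}(by)\,dt .
\end{equation}
By Lemma \ref{pert}(ii), \eqref{first} and \eqref{second},
\[
E_k(\theta;q_\delta)=\la-\tfrac14J\delta^2W[y]+o(\delta^2)>\la
\]
for small $\delta\ne0$. This contradicts the choice of $q$.
\end{proof}

\begin{thm}\label{rearr}
Let $q_0\in L^1(\T)$, $k\in\N$ and $\theta\in I_k$. Then
\[
E_k(\theta;q_0^{*k})\le E_k(\theta;q_0)\le
\max\big\{E_k(\theta;q):\ q\prec q_0,\ q=q^{*(k-1)}\big\}.
\]
\end{thm}

\begin{proof}
The set of potentials on the right is nonempty, closed and convex in $L^1$. It is
uniformly integrable, since $\int(|q|-N)_+\le\int(|q_0|-N)_+$ for all $N$. Hence
it is weakly compact. By Lemma \ref{cont}, the maximum $M(\theta)$ exists and is
continuous in $\theta$. We may therefore assume that $\theta$ is interior to
$I_k$. Let $q_\ep$ and $\psi$ be given by Lemma \ref{pen}.

Let $\sigma=-1$. Then $\psi(x+1/k)=e^{i\theta/k}\psi(x)$, and $f$ is even and
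nonincreasing on $[0,1/(2k)]$. This also holds if $q_\ep$ is constant, for then
$\psi$ is a multiple of $e^{i\theta x}$. If $D=\{f>s\}$ has measure in $(0,1)$,
there is a number $c$ with $q_0^{*k}\le c$ a.e.\ on $D$ and $q_0^{*k}\ge c$
a.e.\ outside $D$. Hence
\[
\int_D(q_\ep-c)\ge-\int(c-q_\ep)_+\ge-\int(c-q_0)_+=\int_D(q_0^{*k}-c).
\]
Thus $\int_Dq_\ep\ge\int_Dq_0^{*k}$, and this is trivially true when $D$ has
measure $0$ or $1$. Integration over $s>0$ gives
$\int q_\ep f\ge\int q_0^{*k}f$. By \eqref{sc2}, every $q\in\cK$ satisfies
\[
E_k(\theta;q)+\tfrac\ep2\|q\|_2^2\ge E_k(\theta;q_\ep)
\ge Q_{q_0^{*k}}[\psi]\ge E_k(\theta;q_0^{*k}).
\]

Let $\sigma=1$. Then $q_\ep$ is a translate of $q_\ep^{*(k-1)}$, so every
$q\in\cK$ satisfies
\[
E_k(\theta;q)-\tfrac\ep2\|q\|_2^2\le E_k(\theta;q_\ep)\le M(\theta).
\]
In both cases, let $\ep\to0$, and then let $q\to q_0$ through mollifications.
\end{proof}

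For $1\le p\le\infty$, let $\bL_{k,p}$ and $\bM_{k,p}$ be defined as in
\eqref{prob}, with $\|q\|_p$ in place of $\|q\|_1$. Theorem \ref{rearr} restricts
these problems to $1/k$-periodic and $1/(k-1)$-periodic potentials respectively,
and the second one to constants when $k=1$. Together with \eqref{sc1}, this gives
the following dilation relations.

\begin{cor}\label{Lp}
For $1\le p\le\infty$, $r>0$ and $\theta\in I_k$,
\[
\bL_{k,p}(\theta,r)=k^2\,\bL_{1,p}\Big(\frac\theta k,\frac r{k^2}\Big),\qquad
\bM_{k,p}(\theta,r)=
\begin{cases}
\theta^2+r,&k=1,\\
(k-1)^2\,\bM_{2,p}\big(\frac\theta{k-1},\frac r{(k-1)^2}\big),&k\ge2.
\end{cases}
\]
\end{cor}

\begin{rem}
Let $1<p<\infty$. In our normalization, Dolbeault, Esteban, Laptev and Loss
\cite{DELL} proved that $\bL_{1,p}(\theta,r)=\theta^2-r$ if and only if
$r\le2(p-1)(\pi^2-\theta^2)$. Corollary \ref{Lp} extends this to every band: the
constant $-r$ minimizes $E_k(\theta;\cdot)$ on the $L^p$ ball of radius $r$ if
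and only if
\[
r\le2(p-1)(k^2\pi^2-\theta^2).
\]
We do not obtain a closed formula for $\bM_{2,p}$ when $1<p<\infty$.
\end{rem}

\end{document}
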